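\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\numberwithin{equation}{section}

\def\cS{\mathcal{S}}
\def\hS{\hat{\Sigma}}
\def\hP{\hat{P}}
\def\ve{\varepsilon}

\begin{document}

\title[The jump formula as a characteristic polynomial]
{Exact WKB analysis with simple poles:\\
the jump formula as a characteristic polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{34M60, 13F60}

\begin{abstract}
Iwaki and Nakanishi computed the jump of the Voros symbols at a Stokes
segment joining a turning point to a simple pole, and deduced that these
symbols obey the mutation rule of a generalized cluster algebra.
We give a short proof of both results which uses no connection formula.
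Three entries of the monodromy matrix around the segment are read off as
Borel sums of Voros symbols, and the jump formula follows by evaluating
the characteristic polynomial at a diagonal entry.
The necessary Borel summability is proved along the way.
\end{abstract}

\maketitle

\section{Introduction}

In {\em exact WKB analysis\/} \cite{Voros83,Kawai05} the monodromy of a
Schr\"odinger equation is expressed through divergent series called
{\em Voros symbols}. Their Borel sums jump when the Stokes graph contains
a {\em Stokes segment}. For a segment between two turning points the jump
was found by Delabaere, Dillinger, and Pham \cite{Delabaere93}, and it was
identified with a {\em cluster mutation\/} in \cite{Iwaki14}.

Iwaki and Nakanishi \cite{Iwaki16} treated a segment between a turning
point and a {\em simple pole}. They showed that the jump is a power of
\[
1+(t+t^{-1})X+X^2,
\]
where $X$ is the Borel sum of the Voros symbol of the segment and $t$ is
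a constant attached to the pole. This is an exchange polynomial of a
{\em generalized cluster algebra\/} \cite{Chekhov14}.
Their proof rests on three theorems: the Borel summability theorem of
Koike and Sch\"afke, Voros' connection formula, and Koike's connection
formula \cite{Koike00}. The last two are in turn obtained by constructing
formal transformations to model equations and proving that the
transformations are Borel summable \cite{Aoki91,Koike00,Kamimoto11}.

Here we prove the two main results of \cite{Iwaki16}, in full generality,
without quoting any of these theorems.

(a). We prove the jump formula (Theorem \ref{thm:jump}) by writing down
the monodromy around the segment. In the basis of {\em Jost solutions\/}
of the adjacent Stokes region it is
\[
M=\begin{pmatrix}
* & i\,\cS_+[e^{-W}]\\
i\,\cS_-[e^{W}] & X
\end{pmatrix},
\]
where $e^W$ is the Voros symbol of a path crossing the segment and
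$\cS_\pm$ are the two lateral Borel sums. The eigenvalues of $M$ are
$-t^{\pm1}$ by the indicial equation. Hence
\[
1+(t+t^{-1})X+X^2=\det(X-M)=\cS_-[e^{W}]/\cS_+[e^{W}].
\]
No asymptotic analysis near the turning point or the simple pole is
needed, and summability comes from one linear Volterra equation.

(b). We deduce the mutation formula (Theorem \ref{thm:mut}) in the same
coordinate chart, without separating the seven local configurations
listed in \cite{Iwaki16}.

From the literature we use only the formal construction of WKB solutions,
the classification of Stokes regions, and the fact that Borel summation
is an algebra homomorphism. They are recalled in Sections
\ref{subsec:equation} and \ref{subsec:Voros}.

Several of the ideas have earlier sources. Jost solutions already appear
in \cite{Voros83}, and Gaiotto, Moore, and Neitzke \cite{Gaiotto13}
derive wall-crossing formulas from identities among Wronskians of
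recessive solutions. When there are no simple poles, Allegretti
\cite{Allegretti19} used connection formulas to identify ratios of such
Wronskians with Borel sums of the Voros symbols of cycles.
Closest to our argument is the work of Ito and Shu \cite{Ito20}. For a
polynomial potential with an added pole at the origin, they obtain the
above quadratic factor in a relation among Wronskians from the trace of
the monodromy. They link this relation to Borel sums by quoting the jump
formula of \cite{Iwaki16}. What we add is a direct identification of the
entries of $M$ with lateral Borel sums, which turns such a trace
computation into a proof of the jump formula on any compact Riemann
surface. The sources of the summability argument are given in
Remark \ref{rem:sources}.

Section 2 states and proves the jump formula.
Section 3 derives the mutation formula from it.

\section{Jump formula for Voros symbols}

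\subsection{Schr\"odinger equation and assumptions}
\label{subsec:equation}

Let $\Sigma$ be a compact connected Riemann surface. We consider an
equation for a $(-1/2)$-form $\psi$, written locally as
\begin{equation}\label{eq:Sch}
\frac{d^2\psi}{dz^2}=\bigl(\eta^2Q_0(z)+Q_2(z)\bigr)\psi ,
\end{equation}
with meromorphic coefficients and a large parameter $\eta$.
Let $P_0$, $P_{\rm s}$, $P_\infty$ be the sets of zeros, simple poles,
and higher order poles of the quadratic differential
$\phi=Q_0\,dz^{\otimes2}$, and let $P$ be their union.
Let $\hS$ be the double cover of $\Sigma$ on which
\[
dw=\sqrt{Q_0(z)}\,dz
\]
is single-valued. Preimages in $\hS$ carry a hat, and $*$ is the covering
involution.

A {\em trajectory\/} is a maximal curve in $\Sigma\setminus P$ on which
$\operatorname{Im}w$ is constant. It is a {\em Stokes curve\/} if at least
one of its ends is in $P_0\cup P_{\rm s}$, and a {\em Stokes segment\/} if
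both are. The Stokes curves and $P$ form the {\em Stokes graph}, whose
faces are the {\em Stokes regions}.

\begin{ass}\label{ass:main}
The following conditions hold throughout the paper.
\begin{itemize}
\item The zeros of $\phi$ are simple, and $Q_2$ is holomorphic away from
the poles of $\phi$.
\item Let $z=0$ be a pole of $\phi$ of order $m$. If $m=1$, then
$Q_2=O(z^{-2})$. If $m=2$, then $Q_2=-1/(4z^2)+O(z^{-1})$. If $m\ge3$,
then the pole order of $Q_2$ is less than $1+m/2$.
\item No trajectory of $\phi$ is recurrent.
\item There is exactly one Stokes segment $\ell_0$, and it joins a point
$a\in P_0$ to a point $s\in P_{\rm s}$. (It is {\em of type II\/} in the
terminology of \cite{Iwaki16}.)
\end{itemize}
\end{ass}

We recall the structure of the Stokes graph in the absence of recurrent
trajectories (\cite{Strebel84}, \cite[Section 3]{Bridgeland15}).
Three Stokes curves leave each zero and one leaves each simple pole, and
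all of them end in $P$. A Stokes region is either a ring domain, bounded
by Stokes segments and double poles, or it is mapped by $w$ isomorphically
onto a horizontal strip or a half plane. In the latter cases its
trajectories tend to $P_\infty$ at both ends, and we call them
{\em generic}. There is no ring domain in our situation, since its
boundary would contain $\ell_0$ and therefore a second Stokes curve at
$a$. In particular, each point of $P_\infty$ is an end of a trajectory.

\subsection{Voros symbols and Borel resummation}
\label{subsec:Voros}

In the coordinate $w$, the function $u=Q_0^{1/4}\psi$ satisfies
\begin{equation}\label{eq:Liouville}
u''=(\eta^2+q)u,\qquad
q=\frac{1}{Q_0}\Bigl(Q_2-Q_0^{1/4}\frac{d^2}{dz^2}Q_0^{-1/4}\Bigr).
\end{equation}
Primes on functions denote $\partial_w$. Since $w$ is unique up to
$w\mapsto\pm w+\text{const}$, this is an equation for functions on
$\Sigma\setminus P$, and $q$ is a meromorphic function on $\Sigma$.

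Let $S_{\rm odd}$ be half the difference of the two formal solutions
$S=\pm\eta\sqrt{Q_0}+\cdots$ of $dS/dz+S^2=\eta^2Q_0+Q_2$.
The form $S_{\rm odd}\,dz$ does not depend on the coordinate, and
$S_{\rm odd}^{-1/2}\exp(\pm\int S_{\rm odd}\,dz)$ are formal solutions of
\eqref{eq:Sch} \cite[Section 2]{Kawai05}. Computing in the coordinate $w$,
we have
\[
S_{\rm odd}\,dz=(\eta+\rho)\,dw,\qquad \rho=\frac{q}{2\eta}+\cdots,
\]
where the coefficients of $\rho$ are polynomials in $q,q',q'',\dots$
without constant term. They are functions on $\Sigma$, because
$S_{\rm odd}\,dz$ and $dw$ both change sign under $*$.

At a point of $P_\infty$, Assumption \ref{ass:main} and
\eqref{eq:Liouville} give $q\,dw=O(z^{-1/2})\,dz$. Thus $q\,dw$ is
holomorphic at $\hP_\infty$. The vector field $\partial_w$ vanishes there,
so it does not lower orders of vanishing. Hence $\rho$ vanishes at
$\hP_\infty$, and $\rho\,dw$ is holomorphic there.

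For a {\em path\/}
$\beta\in H_1(\hS\setminus(\hP_0\cup\hP_{\rm s}),\hP_\infty)$ and a
{\em cycle\/} $\gamma\in H_1(\hS\setminus\hP)$, set
\[
W_\beta=\int_\beta\rho\,dw,\qquad
v_\gamma=\oint_\gamma dw,\qquad
V_\gamma=\eta v_\gamma+W_\gamma .
\]
The {\em Voros symbols\/} are $e^{W_\beta}$ and $e^{V_\gamma}$.
We write $\langle\gamma,\beta\rangle$ for the intersection number, with
$\langle\text{$x$-axis},\text{$y$-axis}\rangle=1$, and $(\gamma,\gamma')$
for that of two cycles. An anti-invariant form has no residue at a branch
point. So all these quantities depend only on the classes of paths in
$H_1(\hS,\hP_\infty)$ and of cycles in $H_1(\hS\setminus\hP_\infty)$, and
from now on we work in these two groups.

Let $I\subset(-\pi/2,\pi/2)$ be an open interval. A series
$F=c+\sum_{n\ge0}c_n\eta^{-n-1}$ is {\em summable on $I$\/} if its Borel
transform $F_B(y)=\sum c_ny^n/n!$ converges near $0$ and extends
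holomorphically to $\arg y\in I$, with at most exponential growth on
closed subsectors. Its {\em sum\/}
\[
c+\int_0^{e^{i\alpha}\infty}e^{-\eta y}F_B(y)\,dy\qquad(\eta\gg1)
\]
does not depend on $\alpha\in I$. Factors $e^{\eta v}$ and powers of
$\eta$ are carried through the summation unchanged. The series summable on
$I$ form an algebra, those with $c\neq0$ are invertible in it, and
summation is a homomorphism \cite[Chapter 5]{Mitschi16}. By Cauchy's
formula it commutes with differentiation in a holomorphic parameter, if
the bounds are locally uniform.

The {\em lateral sums\/} $\cS_+$ and $\cS_-$ are the sums on $(-\alpha,0)$
and $(0,\alpha)$, respectively, for small $\alpha>0$. If $F$ is summable
on some $(-\alpha,\alpha)$, we just call it {\em summable\/} and write
$\cS[F]=\cS_\pm[F]$.

In \cite{Iwaki16} the lateral sums are introduced as limits. One replaces
$\eta$ by $e^{\pm i\delta}\eta$ in \eqref{eq:Sch}, sums along the positive
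axis, and lets $\delta\to+0$. This gives the same analytic functions,
since a rotation of $y$ shows that the sum of $F(e^{\pm i\delta}\eta)$
along the positive axis is $\cS_\pm[F](e^{\pm i\delta}\eta)$.

\subsection{Jump formula}

Let $\gamma_0$ be a lift of a thin loop around $\ell_0$, oriented so that
$v_{\gamma_0}<0$. It is homologous to the simple closed curve
$\hat\ell_0$ (which includes $\hat a$ and $\hat s$), suitably oriented.
Set
\[
t=\exp\bigl(\pi i\sqrt{1+4b}\bigr),\qquad b=\lim_{z\to s}(z-s)^2Q_2(z).
\]

\begin{thm}[{\cite[Theorem 2.17]{Iwaki16}}]\label{thm:jump}
Every Voros symbol has both lateral sums, and $e^{V_{\gamma_0}}$ is
summable. Put $X=\cS[e^{V_{\gamma_0}}]$. Then, for every path $\beta$,
every cycle $\gamma$, and $\eta\gg1$,
\begin{align}
\label{eq:jump-path}
\cS_-[e^{W_\beta}]&=\cS_+[e^{W_\beta}]\,
\bigl(1+(t+t^{-1})X+X^2\bigr)^{-\langle\gamma_0,\beta\rangle},\\
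\label{eq:jump-cycle}
\cS_-[e^{V_\gamma}]&=\cS_+[e^{V_\gamma}]\,
\bigl(1+(t+t^{-1})X+X^2\bigr)^{-(\gamma_0,\gamma)}.
\end{align}
\end{thm}

The proof occupies the next two subsections.

\begin{rem}
The case of the Whittaker equation is due to Koike and Takei
\cite{Koike11}, and a formal reduction to that case is studied in
\cite{Kamimoto10}. In \cite{Iwaki16} recurrent trajectories are excluded
for all $e^{2i\theta}\phi$. We need this only for $\theta=0$.
\end{rem}

\subsection{Jost solutions and Borel summability}

A point of $\hS\setminus\hP$ is {\em right-regular\/} (resp.,
{\em left-regular\/}) if the half trajectory leaving it in the direction of
increasing (resp., decreasing) $\operatorname{Re}w$ tends to $\hP_\infty$.
Every point outside $\hat\ell_0$ has at least one of these properties.

\begin{defn}
Let $B$ be an open disc in a $w$-chart, and let
$\Delta=\{\alpha_1\le\arg y\le\alpha_2\}\cup\{0\}$ with
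$-\pi/2<\alpha_1<\alpha_2<\pi/2$. The convex open set $\Lambda=B+\Delta$
is {\em admissible\/} if the inverse of $w$ extends to a holomorphic map
$\Lambda\to\hS\setminus\hP$ which tends to a point of $\hP_\infty$ at
infinity, and $(1+|w|)^{1+\kappa}q$ is bounded on $\Lambda$ for some
$\kappa>0$. The same definition applies to $B-\Delta$.
\end{defn}

\begin{lem}\label{lem:sector}
If $B$ is a small disc around a right-regular point and
$\Delta=\{|\arg y|\le\alpha\}\cup\{0\}$ with small $\alpha>0$, then
$B+\Delta$ is admissible.
\end{lem}

\begin{proof}
Let the point be $w=0$. The inverse of $w$ is the flow of $\partial_w$, so
it extends to a neighborhood of any interval $[0,T+1]$. Suppose that the
required properties hold on a sector $|\arg(w-T)|\le\alpha'$. These two
sets cover $B+\Delta$ for small $B$ and $\alpha$, so it is enough to find
such a sector.

Let $n+1$ be the order of the pole of $dw$ at the end of the half
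trajectory, and let $\zeta$ be a coordinate of $\hS$ centered there.
Then $q=O(\zeta^{n+1})$. If $n=0$, we can choose $\zeta=e^{cw}$. Here
$\operatorname{Re}c<0$, and any narrow sector with large $T$ will do.
If $n\ge1$, a constant multiple $Z$ of $\zeta^{-n}$ satisfies
$dZ/dw=1+O(\zeta)$. So $\operatorname{Re}Z$ is large at $w=T$ for large
$T$, and it increases at a rate at least $1/2$ along each ray from $T$
with $|\arg(w-T)|\le\pi/4$. The flow therefore exists on this sector, and
$q=O(|w|^{-1-1/n})$ there.
\end{proof}

On admissible sets $B+\Delta$ and $B-\Delta$, respectively, define the
{\em formal Jost solutions\/} of \eqref{eq:Liouville} by
\begin{equation}\label{eq:Jost}
\begin{split}
F_+(w)&=(1+\rho/\eta)^{-1/2}\exp\Bigl(-\eta w+\int_w^{+\infty}\rho\,dw\Bigr),\\
F_-(w)&=(1+\rho/\eta)^{-1/2}\exp\Bigl(\eta w+\int_{-\infty}^{w}\rho\,dw\Bigr),
\end{split}
\end{equation}
where $\pm\infty$ stands for the pole at infinity of the set.

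\begin{lem}\label{lem:Jost}
If $B\pm\Delta$ is admissible, then $F_\pm$ is summable on
$(\alpha_1,\alpha_2)$, locally uniformly in $w\in B\pm\Delta$.
In particular, its sum is a holomorphic solution of \eqref{eq:Liouville}.
\end{lem}

\begin{proof}
By the symmetry $w\mapsto-w$ it suffices to treat $F_+$ on
$\Lambda=B+\Delta$. Write $e^{\eta w}F_+=\sum_{n\ge0}m_n(w)(2\eta)^{-n}$.
The coefficients are determined by
\begin{equation}\label{eq:recursion}
m_0=1,\qquad m_{n+1}'=m_n''-qm_n,\qquad m_{n+1}(\infty)=0 .
\end{equation}
On the domain $\{(w,y)\mid w\in\Lambda,\ w+y\in\Lambda\}$ consider the
equation
\begin{equation}\label{eq:Volterra}
K(w,y)=\int_{w+y}^{\infty}q(\xi)\,d\xi
+\int_0^y d\nu\int_{w+y-\nu}^{\infty}q(\xi)K(\xi,\nu)\,d\xi .
\end{equation}
Here $\nu$ runs over the segment $[0,y]$, and $\xi$ over rays with a fixed
direction in $\Delta$. Since $\Lambda$ is convex, $(\xi,\nu)$ stays in the
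domain. Let $C$ bound $\int|q\,d\xi|$ on all such rays in $\Lambda$.
The $n$th term of the Neumann series of \eqref{eq:Volterra} is at most
$C^{n+1}|y|^n/n!$ in absolute value. So the series converges to a
holomorphic solution with
\[
|K(w,y)|\le Ce^{C|y|}.
\]
Translating $\Lambda$ far along the rays makes $C$ arbitrarily small.
Hence $\partial_y^nK(w,0)\to0$ along the rays, by Cauchy's estimate.
From \eqref{eq:Volterra} we get
$K_y-K_w=\int_w^\infty q(\xi)K(\xi,y)\,d\xi$ and
\[
K_w(w,0)=-q,\qquad K_{wy}=K_{ww}-qK .
\]
Comparison with \eqref{eq:recursion} gives
$\partial_y^nK(w,0)=m_{n+1}(w)$. Thus $\frac12K(w,y/2)$ is the Borel
transform of $e^{\eta w}F_+$, and it is defined for all $y\in\Delta$.
\end{proof}

By the two lemmas, the right-regular points form an open set. On it $F_+$,
defined by integration along the half trajectory, is holomorphic in $w$
and summable. The same holds for $F_-$ at left-regular points.

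We regard a generic trajectory $\tau$ as a path by lifting it to $\hS$ and
orienting it by increasing $\operatorname{Re}w$. With the notation
$\{f,g\}=fg'-f'g$, formula \eqref{eq:Jost} gives
\begin{equation}\label{eq:Wronskian}
\{F_+,F_-\}=2(\eta+\rho)F_+F_-=2\eta\,e^{W_\tau}
\end{equation}
along $\tau$. Therefore $e^{W_\tau}$ is summable.

\begin{prop}\label{prop:nojump}
A path $\beta$ with $\langle\gamma_0,\beta\rangle=0$ is an integer
combination of lifted generic trajectories. In particular, $e^{W_\beta}$
is summable.
\end{prop}

\begin{proof}
Adjacent crossings of $\beta$ with $\hat\ell_0$ of opposite signs can be
removed by reconnecting $\beta$ along the two sides of $\hat\ell_0$. So we
may assume that $\beta$ avoids $\hat\ell_0$. We may also assume that it
leaves and enters $\hP_\infty$ along half trajectories, and otherwise
avoids $\hP$. Cut the remaining compact part into arcs, each contained in
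a disc $B$ of Lemma \ref{lem:sector} or of its left-regular version.
Inside $B\pm\Delta$, such an arc is homologous to the difference of the
half trajectories leaving its two ends. At each cut point we are then left
with two half trajectories of opposite signs. They either cancel or form
a generic trajectory.
\end{proof}

In particular, $e^{V_{\gamma_0}}$ is summable, and $X$ is defined.

\begin{rem}\label{rem:sources}
The summability results of this subsection are known in substance, and
the proofs are included to make the argument complete. For results of the
type of Lemma \ref{lem:Jost} see \cite{Dunster93,Nemes21,Nikolaev23}; the
first two also use an integral equation for the Borel transform.
Equation \eqref{eq:Volterra} is the classical equation for Marchenko's
kernel in scattering theory (see \cite{Deift79}). Pushing a path into the
poles is a device of Koike and Sch\"afke, described in
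\cite[Section 2]{Iwaki14}.
\end{rem}

\subsection{Proof of Theorem \ref{thm:jump}}
\label{subsec:proof}

Let $D$ be the Stokes region adjacent to $s$. Choose $w$ so that
$D=\{0<\operatorname{Im}w<h\}$ with $h\le\infty$, and so that $s$ is the
boundary point $w=0$. This fixes a lift of $D$ to $\hS$. Let $L$ be the
length of $\ell_0$ in the metric $|dw|$. The interval $[-L,L]$ covers
$\ell_0$ twice, with transition map $w\mapsto-w$, and its lift is
$\hat\ell_0$. The other two Stokes curves at $a$ are $C_1=(L,\infty)$ and
$C_2=(-\infty,-L)$, and they end in $P_\infty$. Let $D'$ be the Stokes
region in the angle between them; it may coincide with $D$.
See Figure \ref{fig:chart}. We fix $r\in(0,L)$.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=0.95]
\draw[line width=1.6pt] (0.13,0)--(1.4,0);
\draw (1.4,0)--(2.3,1.4) node[right]{$C_1$};
\draw (1.4,0)--(2.3,-1.4) node[right]{$C_2$};
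\node at (0,0){$\otimes$};
\node at (1.4,0){$\times$};
\node at (0,-0.32){$s$};
\node at (1.75,0){$a$};
\node at (0.75,0.27){$\ell_0$};
\draw (0.8,0) ellipse (1.5 and 0.8);
\draw[->,thick] (0.85,0.8)--(0.75,0.8);
\node at (0.8,1.08){$\lambda$};
\node at (-0.8,1){$D$};
\node at (2.8,0){$D'$};
\begin{scope}[shift={(7.2,-0.6)}]
\draw (-3.2,0)--(-1.1,0);
\draw (1.1,0)--(3.2,0);
\draw[line width=1.6pt] (-1.1,0)--(-0.13,0);
\draw[line width=1.6pt] (0.13,0)--(1.1,0);
\node at (0,0){$\otimes$};
\node at (-1.1,0){$\times$};
\node at (1.1,0){$\times$};
\node at (-1.25,-0.35){\small $-L$};
\node at (-0.6,-0.37){\small $-r$};
\node at (0,-0.35){\small $0$};
\node at (0.55,-0.37){\small $r$};
\node at (1.1,-0.35){\small $L$};
\node at (2.8,-0.35){$C_1$};
\node at (-2.8,-0.35){$C_2$};
\draw (2.2,0) arc (0:180:2.2 and 1.1);
\draw[->,thick] (0.05,1.1)--(-0.05,1.1);
\node at (0,1.38){$\lambda$};
\node at (-2.6,1.4){$D$};
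\draw[dashed,->] (-0.55,0)--(3.2,0.94);
\draw[dashed,->] (0.55,0)--(3.2,0.66);
\end{scope}
\end{tikzpicture}
\end{center}
\caption{The segment $\ell_0$ in $\Sigma$ (left) and the $w$-chart of $D$
(right). The dashed rays indicate the direction used for $\cS_-[F_+]$ at
$w=\pm r$.}
\label{fig:chart}
\end{figure}

Let $\lambda$ be the anticlockwise loop around $\ell_0$ which starts at
$2L\in C_1$, runs through $D$ to $-2L\in C_2$, and returns through $D'$.
Along it $w$ changes by $-4L+2L<0$. So its lift is $\gamma_0$, and
$\hat\ell_0$ is oriented from $L$ to $-L$.

Write $[w_1\to w_2]$ for a path through the lift of $D$. The involution
$*$ exchanges the points $r$ and $-r$, so
\begin{equation}\label{eq:beta0}
\beta_0=[-\infty\to r]^*+[-r\to+\infty]
\end{equation}
is a path with ends in $\hP_\infty$. It crosses $\hat\ell_0$ once, going
upward at $-r$. Hence $\langle\gamma_0,\beta_0\rangle=-1$.
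Put $W=W_{\beta_0}$.

Let $\tau$ be a generic trajectory of $D$, let $F_\pm$ be the formal Jost
solutions on $D$, and set $f_\pm=\cS[F_\pm]$. Both $F_\pm$ and $f_\pm$
continue across the real axis away from $0$ and $\pm L$.
By \eqref{eq:Wronskian},
\[
\{f_+,f_-\}=2\eta\,\cS[e^{W_\tau}]\neq0\qquad(\eta\gg1).
\]
Let $M$ be the operator of analytic continuation along $\lambda$, and
write
\[
Mf_+=M_{11}f_++M_{21}f_-,\qquad Mf_-=M_{12}f_++M_{22}f_- .
\]

\begin{lem}\label{lem:matrix}
The eigenvalues of $M$ are $-t$ and $-t^{-1}$. The series $e^{W}$ has both
lateral sums, and
\[
M_{22}=X,\qquad M_{21}=i\,\cS_-[e^{W}],\qquad M_{12}=i\,\cS_+[e^{-W}].
\]
\end{lem}

\begin{proof}
\underline{$\bullet$ Eigenvalues.}
Use a coordinate $z$ on a disc containing $\ell_0$ and $\lambda$.
Equation \eqref{eq:Sch} is regular at $a$. At $s$ it has a regular
singularity with exponents $(1\pm\sqrt{1+4b})/2$. So the monodromy of
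$\psi$ along $\lambda$ has eigenvalues $-t^{\pm1}$. The factor $Q_0^{1/4}$
is multiplied by $i$ around $a$ and by $-i$ around $s$, so $M$ has the
same eigenvalues.

We also see that a loop around $a$ multiplies every solution $u$ of
\eqref{eq:Liouville} by $i$. The loop $\lambda$ is the product of such a
loop and the loop around $s$ given by $[r\to-r]$. Therefore
\begin{equation}\label{eq:reflection}
(Mu)(w)=i\,u(-w)\qquad\text{for $w$ near $r$.}
\end{equation}

\underline{$\bullet$ The diagonal entry.}
All points of $\gamma_0$ other than the base point $2L$ are left-regular.
So the continuation of $F_-$ along $\gamma_0$ remains summable, and its
sum is the continuation of $f_-$. By \eqref{eq:Jost}, $F_-$ returns to the
base point as $e^{V_{\gamma_0}}F_-$. The base point is right-regular, so
$f_+=\cS[F_+]$ in a full neighborhood of it. At a point of $\gamma_0$ just
before its end we thus have
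\[
\{f_+,Mf_-\}=\cS\bigl[\{F_+,e^{V_{\gamma_0}}F_-\}\bigr]=X\{f_+,f_-\}.
\]
This says that $M_{22}=X$.

\underline{$\bullet$ The off-diagonal entries.}
By Lemma \ref{lem:sector} at the point $2L$, the chart of $D$ extends over
a sector around $[2L,\infty)$. Rays from $\pm r$ with small positive slope
pass above $0$ and $L$, and stay in $D$ until they enter this sector.
So there is $\alpha>0$ with the following property: if
$0<\alpha_1<\alpha_2=\alpha$, then $B+\Delta$ is admissible for all
sufficiently small discs $B$ around $\pm r$. Around a point of $B\cap D$
we may even take $\alpha_1$ slightly negative, so the solution given by
Lemma \ref{lem:Jost} is $f_+$. The mirror argument applies to $F_-$ on
$B-\Delta$, with $-\alpha=\alpha_1<\alpha_2<0$. Hence
\begin{equation}\label{eq:lateral}
f_+=\cS_-[F_+],\qquad f_-=\cS_+[F_-]\qquad\text{at $w=r$ and at $w=-r$,}
\end{equation}
and likewise for the derivatives.

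For $w$ near $r$ we have $\rho(-w)=\rho(w)$, because $\rho$ is a function
on $\Sigma$. Also
$W=\int_{-w}^{+\infty}\rho\,dw-\int_{-\infty}^{w}\rho\,dw$ by
\eqref{eq:beta0}. Therefore
\[
F_+(-w)=e^{W}F_-(w),\qquad F_-(-w)=e^{-W}F_+(w).
\]
The first equality is read from \eqref{eq:Jost}. The second follows from
it, since $F_+F_-$ has the same value at $w$ and $-w$ by
\eqref{eq:Wronskian}. Taking Wronskians, we get
\[
\{F_+(w),F_+(-w)\}=2\eta\,e^{W_\tau}e^{W},\qquad
\{F_-(-w),F_-(w)\}=2\eta\,e^{W_\tau}e^{-W}.
\]
By \eqref{eq:lateral} we can apply $\cS_-$ to the first identity and
$\cS_+$ to the second, at $w=r$. So $e^W$ has both lateral sums, and
\eqref{eq:reflection} gives
\[
\{f_+,Mf_+\}=i\,\cS_-[e^{W}]\,\{f_+,f_-\},\qquad
\{Mf_-,f_-\}=i\,\cS_+[e^{-W}]\,\{f_+,f_-\}.
\]
These are the formulas for $M_{21}$ and $M_{12}$.
\end{proof}

Since $M_{22}=X$, Lemma \ref{lem:matrix} yields
\[
(X+t)(X+t^{-1})=\det(X-M)=-M_{12}M_{21}
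=\frac{\cS_-[e^{W}]}{\cS_+[e^{W}]},
\]
which is \eqref{eq:jump-path} for $\beta_0$. For any path $\beta$,
Proposition \ref{prop:nojump} applies to
$\beta+\langle\gamma_0,\beta\rangle\beta_0$. So $e^{W_\beta}$ is the
product of $(e^{W})^{-\langle\gamma_0,\beta\rangle}$ and a summable series.
It therefore has both lateral sums and satisfies \eqref{eq:jump-path}.
Finally, \eqref{eq:jump-cycle} follows from
$e^{V_\gamma}=e^{\eta v_\gamma}e^{W_\gamma}$. Theorem \ref{thm:jump} is
proved. \qed

\section{Mutation formula of Voros symbols}

\subsection{Simple paths and simple cycles}

For small $\delta>0$, let $G_{\pm\delta}$ be the Stokes graph of
$e^{\pm2i\delta}\phi$. Its trajectories have direction $e^{\mp i\delta}$
in the coordinate $w$. By Lemma \ref{lem:sector}, the Stokes curves of
$\phi$ other than $\ell_0$ persist under this rotation, and so does a
chosen generic trajectory in each Stokes region.

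In $G_{-\delta}$ the segment $\ell_0$ is replaced by the two rays leaving
$-L$ and $0$ in the direction $e^{i\delta}$, in the chart of $D$. Together
with the parallel ray from $L$ they bound two thin half strips, which are
glued along $\ell_0$ into one new strip. For $G_{+\delta}$ the picture is
reflected in the imaginary axis. Thus $G_{\pm\delta}$ has no Stokes
segment, and its regions are the slightly tilted regions of $\phi$ and one
new strip. Label the strips $D_1,\dots,D_n$ in both graphs accordingly,
with $D_k$ the new one. The passage between the two graphs is the
{\em signed flip\/} at $k$ of \cite{Iwaki16}. The anticlockwise order of
the regions around $a$ is
\begin{equation}\label{eq:order}
(D,D_k,D')\quad\text{in $G_{+\delta}$},\qquad
(D',D_k,D)\quad\text{in $G_{-\delta}$}.
\end{equation}

Write $\beta\equiv\beta'$ if $\beta-\beta'$ is invariant under $*$. Such
paths have the same Voros symbol, and the same intersection number with
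any anti-invariant cycle. The two oriented lifts of a generic trajectory
are equivalent in this sense.

In either graph, let $\tau_j$ be a generic trajectory of $D_j$. Let $c_j$
be a lift of the segment which crosses $D_j$ between the points of
$P_0\cup P_{\rm s}$ on its two sides. Set $\sigma_j=c_j-c_j^*$, oriented
so that $\langle\sigma_i,\tau_j\rangle=\delta_{ij}$. A strip is
{\em degenerate\/} if it occupies two of the three angles at a zero of
$\phi$, and the region in the third angle {\em surrounds\/} it.

\begin{defn}
The {\em simple paths\/} and {\em simple cycles\/} are $\beta_j=\tau_j$
and $\gamma_j=\sigma_j$, with the following change: if $D_j$ surrounds a
degenerate strip $D_i$, then $\beta_j=\tau_j-\tau_i$ and
$\gamma_i=\sigma_i+\sigma_j$.
\end{defn}

Clearly $\langle\gamma_i,\beta_j\rangle=\delta_{ij}$. These are the classes
drawn in \cite[Section 4.1]{Iwaki16}. The pictures there do not include a
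degenerate strip surrounded by $D_k$, and we use the same rule in that
case.

We need only the $k$th row and column of the skew-symmetric matrix
$\tilde B=(\tilde b_{ij})$ of \cite[Section 3.2]{Iwaki16}, the normalized
signed adjacency matrix \cite{Fomin08,Felikson12} of the triangulation
dual to the Stokes graph. In terms of regions they are defined as follows.
For a region $E$, put $\chi_j(E)=1$ if $D_j$ is $E$ or a degenerate strip
surrounded by $E$, and $\chi_j(E)=0$ otherwise. If $(E,D_k,E')$ is the
anticlockwise order around $a$, then
\begin{equation}\label{eq:b}
\tilde b_{jk}=-\tilde b_{kj}=\chi_j(E')-\chi_j(E).
\end{equation}
Note that a generic trajectory of any region $E$ is equivalent to
$\sum_j\chi_j(E)\beta_j$. For a half plane both are zero, since the
trajectory can be pushed into the pole.

\subsection{Mutation of simple paths and simple cycles}

Fix a sign $\ve=\pm$. Let $\beta_i$, $\gamma_i$, $\tilde B$ belong to
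$G_{\ve\delta}$, and let $\beta'_i$, $\gamma'_i$ belong to
$G_{-\ve\delta}$. Put $[x]_+=\max(x,0)$.

\begin{prop}\label{prop:mut}
We have $\gamma_k=\ve\gamma_0=-\gamma'_k$ and
\[
\beta'_k\equiv-\beta_k+2\sum_{j=1}^n[-\ve\tilde b_{jk}]_+\beta_j .
\]
For $i\neq k$ we have
\[
\beta'_i\equiv\beta_i,\qquad
\gamma'_i=\gamma_i+2[\ve\tilde b_{ki}]_+\gamma_k,\qquad
(\gamma_k,\gamma_i)=\tilde b_{ki}.
\]
\end{prop}

\begin{proof}
The classes $\tau_i$ with $i\ne k$, and the relation of surrounding, are
the same in both graphs. This gives $\beta'_i\equiv\beta_i$.
The trajectories of the new strips in $G_{-\delta}$ and $G_{+\delta}$ are
\[
\tau_k^-=[-r\to+\infty]-[r\to+\infty]^*,\qquad
\tau_k^+=[-\infty\to r]-[-\infty\to-r]^* .
\]
By \eqref{eq:beta0},
\begin{equation}\label{eq:tauk}
\tau_k^\pm\equiv\tau\mp\beta_0 .
\end{equation}
So $\langle\gamma_0,\tau_k^\pm\rangle=\pm1$. Since the segment crossing
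$D_k$ is $\ell_0$, we get $\gamma_k=\ve\gamma_0=-\gamma'_k$.

By \eqref{eq:order} and \eqref{eq:b},
$\ve\tilde b_{jk}=\chi_j(D')-\chi_j(D)$. Let $\tau'$ be a generic
trajectory of $D'$. Sliding the points $\pm2L$ of $\lambda$ to the ends of
$C_1$ and $C_2$ shows that $\gamma_0\equiv\tau'-\tau$ as a path. Hence
$\gamma_k\equiv\sum_j\tilde b_{jk}\beta_j$, and
$(\gamma_k,\gamma_i)=-\langle\gamma_i,\gamma_k\rangle=\tilde b_{ki}$.

Suppose that $D\neq D'$. Then neither is degenerate, so $\chi_j(D)$ and
$\chi_j(D')$ are never both $1$. Thus $[-\ve\tilde b_{jk}]_+=\chi_j(D)$,
and \eqref{eq:tauk} gives
$\beta_k+\beta'_k\equiv2\tau\equiv2\sum_j[-\ve\tilde b_{jk}]_+\beta_j$.
If $D=D'$, then $D_k$ surrounds $D$. In this case
$\beta_k+\beta'_k\equiv0$ and all $\tilde b_{jk}$ vanish, so the same
formula holds.

It follows that the two sides of the formula for $\gamma'_i$ are
anti-invariant cycles with the same intersection number with each
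$\beta'_j$. By Proposition \ref{prop:nojump} and \eqref{eq:tauk}, the
$\beta'_j$ generate all paths up to equivalence. The two sides are
therefore equal, by Lefschetz duality between
$H_1(\hS\setminus\hP_\infty)$ and $H_1(\hS,\hP_\infty)$.
\end{proof}

\subsection{Mutation of Voros symbols}

The limits as $\delta\to+0$ of the variables attached to $G_{\ve\delta}$
and $G_{-\ve\delta}$ in \cite{Iwaki16} are
\begin{alignat*}{3}
y_i&=e^{\eta v_{\gamma_i}},&\qquad
x_i&=\cS_{\ve}[e^{W_{\beta_i}}],&\qquad
\hat y_i&=\cS_{\ve}[e^{V_{\gamma_i}}],\\
y'_i&=e^{\eta v_{\gamma'_i}},&\qquad
x'_i&=\cS_{-\ve}[e^{W_{\beta'_i}}],&\qquad
\hat y'_i&=\cS_{-\ve}[e^{V_{\gamma'_i}}].
\end{alignat*}

\begin{thm}[{\cite[Theorem 4.6]{Iwaki16}}]\label{thm:mut}
Put $J=1+(t+t^{-1})\hat y_k^{\ve}+\hat y_k^{2\ve}$. Then
\[
y'_k=y_k^{-1},\qquad
x'_k=x_k^{-1}\Bigl(\prod_{j=1}^n x_j^{[-\ve\tilde b_{jk}]_+}\Bigr)^2J,
\qquad
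\hat y'_k=\hat y_k^{-1},
\]
and for $i\neq k$,
\[
y'_i=y_i\,y_k^{2[\ve\tilde b_{ki}]_+},\qquad
x'_i=x_i,\qquad
\hat y'_i=\hat y_i\,\hat y_k^{2[\ve\tilde b_{ki}]_+}J^{-\tilde b_{ki}} .
\]
\end{thm}

\begin{proof}
Since $\gamma_0=\ve\gamma_k$, we have $X=\hat y_k^{\ve}$. For either sign,
Theorem \ref{thm:jump} then reads
\[
\cS_{-\ve}[e^{W_\beta}]
=\cS_{\ve}[e^{W_\beta}]\,J^{-\langle\gamma_k,\beta\rangle},\qquad
\cS_{-\ve}[e^{V_\gamma}]
=\cS_{\ve}[e^{V_\gamma}]\,J^{-(\gamma_k,\gamma)} .
\]
Take $\beta=\beta'_i$ and $\gamma=\gamma'_i$, and substitute the formulas
of Proposition \ref{prop:mut}. They give
$\langle\gamma_k,\beta'_i\rangle=-\delta_{ik}$ and
$(\gamma_k,\gamma'_i)=\tilde b_{ki}$, and hence the relations for $x'_i$
and $\hat y'_i$. Those for $y'_i$ follow by integrating $dw$ over
$\gamma'_i$.
\end{proof}

These relations are the {\em signed mutation\/} of
\cite[Section 4.4]{Iwaki16} in a generalized cluster algebra, with
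exchange polynomial $1+(t+t^{-1})X+X^2$. By Lemma \ref{lem:matrix}, this
is the characteristic polynomial of the monodromy of \eqref{eq:Sch} at
the simple pole.

\begin{thebibliography}{KKKT10}
\small

\bibitem[All19]{Allegretti19}
D. G. L. Allegretti,
{\em Voros symbols as cluster coordinates},
J. Topol. {\bf 12} (2019), 1031--1068; arXiv:1802.05479.

\bibitem[AKT91]{Aoki91}
T. Aoki, T. Kawai, and Y. Takei,
{\em The Bender-Wu analysis and the Voros theory},
ICM-90 Satellite Conf. Proc. ``Special Functions'',
Springer, 1991, pp. 1--29.

\bibitem[BS15]{Bridgeland15}
T. Bridgeland and I. Smith,
{\em Quadratic differentials as stability conditions},
Publ. Math. IH\'ES {\bf 121} (2015), 155--278; arXiv:1302.7030.

\bibitem[CS14]{Chekhov14}
L. Chekhov and M. Shapiro,
{\em Teichm\"uller spaces of Riemann surfaces with orbifold points of
arbitrary order and cluster variables},
Int. Math. Res. Notices {\bf 2014} (2014), 2746--2772.

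\bibitem[DT79]{Deift79}
P. Deift and E. Trubowitz,
{\em Inverse scattering on the line},
Comm. Pure Appl. Math. {\bf 32} (1979), 121--251.

\bibitem[DDP93]{Delabaere93}
E. Delabaere, H. Dillinger, and F. Pham,
{\em R\'esurgence de Voros et p\'eriodes des courbes hyperelliptiques},
Ann. Inst. Fourier (Grenoble) {\bf 43} (1993), 163--199.

\bibitem[DLS93]{Dunster93}
T. M. Dunster, D. A. Lutz, and R. Sch\"afke,
{\em Convergent Liouville-Green expansions for second-order linear
differential equations, with an application to Bessel functions},
Proc. Roy. Soc. London Ser. A {\bf 440} (1993), 37--54.

\bibitem[FST12]{Felikson12}
A. Felikson, M. Shapiro, and P. Tumarkin,
{\em Cluster algebras and triangulated orbifolds},
Adv. Math. {\bf 231} (2012), 2953--3002.

\bibitem[FST08]{Fomin08}
S. Fomin, M. Shapiro, and D. Thurston,
{\em Cluster algebras and triangulated surfaces. Part I: Cluster
complexes},
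Acta Math. {\bf 201} (2008), 83--146.

\bibitem[GMN13]{Gaiotto13}
D. Gaiotto, G. W. Moore, and A. Neitzke,
{\em Wall-crossing, Hitchin systems, and the WKB approximation},
Adv. Math. {\bf 234} (2013), 239--403.

\bibitem[IS20]{Ito20}
K. Ito and H. Shu,
{\em TBA equations for the Schr\"odinger equation with a regular
singularity},
J. Phys. A {\bf 53} (2020), 335201; arXiv:1910.09406.

\bibitem[IN14]{Iwaki14}
K. Iwaki and T. Nakanishi,
{\em Exact WKB analysis and cluster algebras},
J. Phys. A {\bf 47} (2014), 474009; arXiv:1401.7094.

\bibitem[IN16]{Iwaki16}
\bysame,
{\em Exact WKB analysis and cluster algebras II: simple poles, orbifold
points, and generalized cluster algebras},
Int. Math. Res. Notices {\bf 2016} (2016), 4375--4417; arXiv:1409.4641.
Statement numbers refer to the arXiv text.

\bibitem[KKKT10]{Kamimoto10}
S. Kamimoto, T. Kawai, T. Koike, and Y. Takei,
{\em On the WKB-theoretic structure of a Schr\"odinger operator with a
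merging pair of a simple pole and a simple turning point},
Kyoto J. Math. {\bf 50} (2010), 101--164.

\bibitem[KK11]{Kamimoto11}
S. Kamimoto and T. Koike,
{\em On the Borel summability of WKB-theoretic transformation series},
preprint RIMS-1726, 2011.

\bibitem[KT05]{Kawai05}
T. Kawai and Y. Takei,
{\em Algebraic Analysis of Singular Perturbation Theory},
Transl. Math. Monogr. 227, Amer. Math. Soc., 2005.

\bibitem[Koi00]{Koike00}
T. Koike,
{\em On the exact WKB analysis of second order linear ordinary
differential equations with simple poles},
Publ. RIMS {\bf 36} (2000), 297--319.

\bibitem[KT11]{Koike11}
T. Koike and Y. Takei,
{\em On the Voros coefficient for the Whittaker equation with a large
parameter -- Some progress around Sato's conjecture in exact WKB analysis},
Publ. RIMS {\bf 47} (2011), 375--395.

\bibitem[MS16]{Mitschi16}
C. Mitschi and D. Sauzin,
{\em Divergent Series, Summability and Resurgence I: Monodromy and
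Resurgence},
Lecture Notes in Math. 2153, Springer, 2016.

\bibitem[Nem21]{Nemes21}
G. Nemes,
{\em On the Borel summability of WKB solutions of certain
Schr\"odinger-type differential equations},
J. Approx. Theory {\bf 265} (2021), 105562; arXiv:2004.13367.

\bibitem[Nik23]{Nikolaev23}
N. Nikolaev,
{\em Existence and uniqueness of exact WKB solutions for second-order
singularly perturbed linear ODEs},
Comm. Math. Phys. {\bf 400} (2023), 463--517; arXiv:2106.10248.

\bibitem[Str84]{Strebel84}
K. Strebel, {\em Quadratic Differentials}, Springer, 1984.

\bibitem[Vor83]{Voros83}
A. Voros,
{\em The return of the quartic oscillator. The complex WKB method},
Ann. Inst. Henri Poincar\'e {\bf 39} (1983), 211--338.

\end{thebibliography}

\end{document}
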